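\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf The exact width in the Efimov--Heinz problem for strips and its Hessian inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $C^2$ graph with Gauss curvature $K\le -1$ over an infinite strip has width at most $\pi/2$, and that this constant is optimal. More generally, we find the exact width for the inequality $u_{xx}u_{yy}-u_{xy}^2\le -F(|\nabla u|)^2$. The proof combines an interior gradient estimate with a sharp lower bound for the oscillation of $u_x$. We also give explicit periodic examples whose widths approach the bound.
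\end{abstract}

\section{Introduction}

A surface whose curvature stays away from zero cannot project one-to-one onto a very large plane domain. For $K\ge 1$ the exact statement is classical: the largest disc has radius $1$, as for the hemisphere. For $K\le -1$ the function $u(x,y)$ describing the surface satisfies the hyperbolic Monge--Amp\`ere inequality
\begin{equation}\label{K}
u_{xx}u_{yy}-u_{xy}^2\le -(1+u_x^2+u_y^2)^2 ,
\end{equation}
and there is no comparison surface to play the role of the hemisphere.

Nevertheless, Efimov \cite{E1} proved in 1953 that a square carrying a solution of (\ref{K}) has side at most $14$, and Heinz \cite{H} proved that a disc has radius at most $e\sqrt3$. Later, Efimov \cite{E4} estimated the dimensions of rectangles for more general right hand sides. Further estimates can be found in \cite{Az1,Az2} and in the survey \cite{Am}. These results are the quantitative counterpart, for graphs, of Efimov's theorem on complete surfaces \cite{E2,KM}.

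They show that the width of an infinite strip carrying a solution is bounded, for instance by $2e\sqrt3\approx 9.42$. As far as we know, the optimal constant has not been found for any of these domains. Here we settle the case of the strip:
\begin{quote}
Find the supremum of the numbers $b$ for which there is a $C^2$ graph with $K\le -1$ over $\R\times(0,b)$.
\end{quote}

The answer is $\pi/2$. No periodicity or growth condition is imposed on the graph. The constants for discs and squares remain open.

Our main tool is the family of maps $(u_y+\theta x,\,u_x-\theta y)$, which we introduce in Section 2. They are local diffeomorphisms when $|\theta|$ is small compared with the Hessian determinant. In Section 3 we use them to bound the gradient in the interior of any domain. In Section 4 their level curves give walls across the strip, and with these we prove the sharp oscillation estimate. The idea of following extreme values of $u_x$ from one horizontal line to the next is related to Efimov's chain argument \cite{E2,KM}.

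Section 5 contains the bound for the width, for (\ref{K}) and for more general inequalities. In Section 6 we construct the examples that show it is optimal.

\section{Preliminaries}

For a $C^2$ function $u$ we write
\[
p=u_x,\qquad q=u_y,\qquad D=u_{xy}^2-u_{xx}u_{yy},
\]
and for $\theta\in\R$ we put
\[
V_\theta=q+\theta x,\qquad W_\theta=p-\theta y .
\]
These functions are $C^1$ and
\begin{equation}\label{jac}
dV_\theta\wedge dW_\theta=(D-\theta^2)\,dx\wedge dy .
\end{equation}
So $(V_\theta,W_\theta)$ are positively oriented local coordinates wherever $D>\theta^2$. There we have two monotonicity rules:
\begin{itemize}
\item[(a)] $W_\theta$ increases along a level curve of $V_\theta$ that has the larger values of $V_\theta$ on its right;
\item[(b)] $V_\theta$ increases along a level curve of $W_\theta$ that has the larger values of $W_\theta$ on its left.
\end{itemize}

\begin{remark}
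When $D\equiv1$ the graph is an indefinite improper affine sphere. Then the maps with $\theta=\pm1$ degenerate into curves which, up to constant factors, are the null components of the split-holomorphic curve of \cite{M}. Plane maps with negative Jacobian and controlled curl were studied in \cite{E3}.
\end{remark}

We will also shear the coordinates. Given $\varepsilon,x_0\in\R$, let
\[
P=p+\varepsilon q,\qquad Y=y-\varepsilon(x-x_0).
\]
Then
\begin{equation}\label{shear}
P-\theta Y=W_\theta+\varepsilon\,(V_\theta-\theta x_0).
\end{equation}
In particular, $P-\theta Y$ has no critical points where $D>\theta^2$.

Let $S=\R\times[0,b]$, with boundary lines $L_0=\{y=0\}$ and $L_b=\{y=b\}$. A \emph{crossing} is a path in $S$ from $L_0$ to $L_b$. It is \emph{simple} if it is injective and meets these lines only at its endpoints. We need two elementary facts about level sets.

\begin{lem}\label{sep}
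Let $\gamma_-$ and $\gamma_+$ be disjoint simple crossings, with $\gamma_-$ on the left, and let $G$ be the closed region between them. Let $f$ be $C^1$ near $G$, with $f<c$ on $\gamma_-$, $f>c$ on $\gamma_+$ and $df\ne0$ on $G\cap\{f=c\}$. Then $G\cap\{f=c\}$ contains a simple crossing which has $\{f>c\}$ on its right.
\end{lem}

\begin{proof}
Orient the level set so that $\{f>c\}$ is on its right. It has finite length in $G$. Hence each of its components in the interior of $G$ is a closed curve or an arc with both endpoints on $L_0\cup L_b$.

Join $\gamma_-$ to $\gamma_+$ by a path through the interior of $G$. Its total intersection number with the level set is $1$, if an arc from $L_0$ to $L_b$ counts as $1$. Closed curves and arcs that return to the same line count as $0$, and arcs from $L_b$ to $L_0$ count as $-1$. So some component goes from $L_0$ to $L_b$.
\end{proof}

\begin{lem}\label{lag}
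Let $f$ be $C^1$ and without critical points near $S$. Let $I$ be an open interval and $H$ a component of $\{f>c\}$ in $I\times(0,b)$ such that $f=c$ on $\overline H\cap L_0$. Suppose that a $C^1$ function $g$, restricted to $\overline H$, has a local maximum at a point $w\in I\times[0,b)$. Then
\[
\nabla g(w)=-\mu\,\nabla f(w)\qquad\text{for some }\mu\ge0 .
\]
The same holds with the roles of $L_0$ and $L_b$ exchanged.
\end{lem}

\begin{proof}
If $f(w)>c$, then $w\in H$ and we take $\mu=0$.

If $f(w)=c$, choose a neighborhood $N\subset I\times(-\infty,b)$ of $w$ such that $N\cap\{f>c\}$ is connected and dense in $N\cap\{f\ge c\}$. The set $N\cap\{f>c\}$ meets $H$. It must be contained in $H$, since otherwise a path in it would leave $H$ through a point of $\overline H\cap L_0$ with $f>c$. Thus $\overline H\cap N=\{f\ge c\}\cap N$, and the Lagrange multiplier rule applies.
\end{proof}

\section{An interior gradient estimate}

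We first show that the gradient doubles within a controlled distance.

\begin{lem}\label{dob}
Let $Q,k>0$ and let $u$ be $C^2$ near the closed disc of center $z$ and radius $90Q/k$. Suppose that $|\nabla u(z)|=Q$ and that $D\ge k^2$ wherever $|\nabla u|\ge Q/2$. Then $|\nabla u|>2Q$ at some point of the disc.
\end{lem}

\begin{proof}
After a rigid motion of the plane and a rescaling of the variables and of $u$, we may assume that $z=0$, $Q=k=1$ and $\nabla u(0)=(1,0)$. Suppose that $|\nabla u|\le2$ on the disc. Take $\theta=1/20$ and write $V=V_\theta$, $W=W_\theta$.

The rectangle $T=[-81,81]\times[-5,26]$ lies in the disc. On its upper side $W<3/4$. At every point of $T$ with $W\ge 3/4$ we have $p\ge1/2$, and so $D\ge1$. Let $Z$ be the component of $\{W>3/4\}$ in $T$ that contains the origin.

We claim that $Z$ does not reach the vertical sides of $T$. Otherwise, $Z$ contains a simple arc joining $x=0$ to one of them. We apply Lemma \ref{sep}, rotated by a right angle, between this arc and the upper side. It gives an arc of $\{W=3/4\}$ in $T$ whose endpoints have abscissas differing by $81$, and which has $\{W>3/4\}$ on its left when it is travelled from its right endpoint to its left endpoint. By (b), $V$ increases in that sense. But the total change of $V=q+\theta x$ is at most $4-81/20<0$. This proves the claim.

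Now put $\beta(y)=\frac12(\sqrt{1+y^2}-1)$ and maximize $W-\beta$ on $\overline Z\cap\{|y|\le5\}$. This function equals $1$ at the origin. It is at most $3/4$ on $\overline Z\setminus Z$, and less than $1/4$ where $|y|=5$. So the maximum is attained at an interior point of $Z$. There $u_{xx}=0$ and $u_{xy}=\theta+\beta'(y)$. Hence $D=(\theta+\beta')^2<1$, a contradiction.
\end{proof}

From now on we call a function $F:[0,\infty)\to(0,\infty)$ \emph{admissible} if it is continuous, nondecreasing and
\[
B_F:=\int_0^\infty\frac{d\tau}{F(\tau)}<\infty .
\]
The inequality (\ref{K}) corresponds to $F(\tau)=1+\tau^2$, for which $B_F=\pi/2$.

\begin{teo}\label{grad}
Let $F$ be admissible and let $u\in C^2(\Omega)$ satisfy $D\ge F(|\nabla u|)^2$ in a plane domain $\Omega$. Then, for every $z\in\Omega$,
\[
\dist(z,\partial\Omega)\le 360\int_{|\nabla u(z)|/4}^{\infty}\frac{d\tau}{F(\tau)} .
\]
In particular, a graph with $K\le-1$ satisfies $|\nabla u|\,\dist(\cdot,\partial\Omega)\le1440$.
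\end{teo}

\begin{proof}
The zeros of $\nabla u$ are isolated, so by continuity we may assume $\nabla u(z)\ne0$. Suppose that the inequality fails. Then the closed disc $\Delta$ centered at $z$, with radius equal to the right hand side, lies in $\Omega$.

Start with $z_0=z$ and write $Q_j=|\nabla u(z_j)|$. Lemma \ref{dob}, with $k=F(Q_j/2)$, gives successively points $z_{j+1}$ such that $Q_{j+1}>2Q_j$ and
\[
|z_{j+1}-z_j|\le\frac{90\,Q_j}{F(Q_j/2)}\le360\int_{Q_j/4}^{Q_j/2}\frac{d\tau}{F(\tau)} .
\]
The intervals of integration are disjoint, so all the discs used in this process stay in $\Delta$. Thus $|\nabla u|$ is unbounded on $\Delta$, which is absurd.
\end{proof}

\section{The oscillation of the slope on a strip}

In this section $F:\R\to(0,\infty)$ is any continuous function and $\Phi$ is a primitive of $1/F$. We assume that $u$ is $C^2$ near $S$ and that
\begin{equation}\label{hyp}
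|\nabla u|\le M,\qquad D\ge F(p)^2\qquad\text{on }S .
\end{equation}
We write $k=\min_{[-M,M]}F>0$. Our aim is the following estimate.

\begin{teo}\label{osc}
If $u$ satisfies (\ref{hyp}), then
\[
\Phi\big(\sup_S p\big)-\Phi\big(\inf_S p\big)\ge 2b .
\]
\end{teo}

We will compare both extreme values with the levels at which $p$ crosses the strip,
\[
c^+=\sup_\gamma\,\min_\gamma p,\qquad c^-=\inf_\gamma\,\max_\gamma p,
\]
where $\gamma$ runs over all crossings. The difficulty is that the sets $\{p>c\}$ may have long thin components, on which no maximum is attained.

\subsection{Walls}

Fix $0<\theta<k$ and $x_1\in\R$. The function $V_\theta-\theta x_1=q+\theta(x-x_1)$ is negative for $x<x_1-M/\theta$ and positive for $x>x_1+M/\theta$. By Lemma \ref{sep} and rule (a), there is a simple crossing in
\begin{equation}\label{wall}
|x-x_1|\le M/\theta
\end{equation}
on which $V_\theta$ is constant and $p-\theta y$ increases towards $L_b$. We call it an \emph{ascending $\theta$-wall}.

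The same argument with $-V_{-\theta}$ gives a simple crossing in (\ref{wall}) on which $V_{-\theta}$ is constant and $p+\theta y$ increases towards $L_0$. We call it a \emph{descending $\theta$-wall}.

The coordinate $y$ need not be monotone along a wall. By (\ref{shear}), for every shear the function $P-\theta Y$ increases towards $L_b$ along ascending $\theta$-walls, and $P+\theta Y$ increases towards $L_0$ along descending ones.

\begin{lem}\label{conf}
Let $c>c^+$ and let $0<\sigma<k$ satisfy $\sigma b<c-c^+$. Then every component $Z$ of $\{p>c\}$ in $S$ has horizontal extent at most $2M/\sigma$ and meets exactly one of the lines $L_0$, $L_b$.
\end{lem}

\begin{proof}
If the extent were larger, $Z$ would meet an ascending and a descending $\sigma$-wall. From the meeting points, follow the first wall to $L_b$ and the second to $L_0$. On both pieces $p\ge c-\sigma b$. Joining them inside $Z$, we get a crossing on which $p\ge c-\sigma b>c^+$, against the definition of $c^+$.

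So $\overline Z$ is compact. Since $p$ has no critical points, its maximum on $\overline Z$ is attained at a point of $Z\cap(L_0\cup L_b)$. Finally, $Z$ cannot meet both lines because $c>c^+$.
\end{proof}

\begin{lem}\label{depth}
Let $c>c^+$, $0<h<b$, and let $Z$ be a component of $\{p>c\}$ in $S$. Suppose that $Z$ meets $L_b$ and $\{y=h\}$, or that it meets $L_0$ and $\{y=b-h\}$. Then
\[
\Phi\big(\sup_Sp\big)\ge\Phi(c)+b-h .
\]
\end{lem}

\begin{proof}
The two cases are exchanged by $y\mapsto b-y$, so we consider the first. By Lemma \ref{conf}, $\overline Z$ is compact and $p=c$ on $\overline Z\cap L_0$. For $0<\kappa<1$, let $w$ be a maximum point of $g=\Phi(p)-\kappa y$ on $\overline Z$.

If $w\notin L_b$, Lemma \ref{lag} applied to $f=p$ and $H=Z\setminus L_b$ gives
\[
\Big(\frac1{F(p)}+\mu\Big)\nabla p=\kappa\,\nabla y,\qquad\mu\ge0 .
\]
Then $u_{xx}=0$ and $0<u_{xy}<F(p)$ at $w$, which contradicts (\ref{hyp}). Hence $w\in L_b$ and $\Phi(p(w))-\kappa b\ge\Phi(c)-\kappa h$. Now let $\kappa\to1$.
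\end{proof}

\subsection{Components that almost cross the strip}

To use Lemma \ref{depth} we need components above the level $c^+$ that come close to both boundary lines. The supremum defining $c^+$ may be approached only at infinity. A small shear brings the optimal crossing back to a bounded window.

\begin{lem}\label{win}
Let $0<\sigma<k$, $\ell=3M/\sigma$ and $\eta>0$. There are $x_0\in\R$, $|\varepsilon|\le\eta$ and $c\ge c^+-2\sigma b$ such that the function $f=P-\sigma Y$ has these properties:
\begin{itemize}
\item[(i)] the set $S\cap\{f\ge c,\ |x-x_0|\le\ell\}$ contains a continuum $C$ that meets $L_0$ and $L_b$;
\item[(ii)] the set $\{f>c,\ |x-x_0|\le4\ell\}$ contains no crossing.
\end{itemize}
\end{lem}

\begin{proof}
For $\lambda\ge0$ put
\[
f_\lambda=W_\sigma-\lambda|V_\sigma|,\qquad c_\lambda=\sup_\gamma\,\min_\gamma f_\lambda ,
\]
with $\gamma$ running over all crossings. Since each crossing is compact, $c_\lambda\to c_0$ as $\lambda\to0$. Also $c_0\ge c^+-\sigma b$.

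Given a crossing that starts at $(x_1,0)$, choose an ascending $\sigma$-wall on each side of this point, both within $|x-x_1|\le\ell$. If the crossing meets one of them, we follow that wall to $L_b$ from the first meeting point. This does not decrease the minimum of $f_\lambda$, because $f_\lambda$ increases along such walls. So it suffices to consider crossings that stay within horizontal distance $\ell$ of their starting point.

For $\lambda>0$ we have $f_\lambda\to-\infty$ as $|x|\to\infty$. Hence a maximizing sequence of these crossings is bounded. A Hausdorff limit is a continuum $C_\lambda$ which meets $L_0$ and $L_b$ and lies in $\{f_\lambda\ge c_\lambda,\ |x-x_\lambda|\le\ell\}$, for some $x_\lambda$.

Suppose first that $x_\lambda$ stays bounded along some sequence $\lambda\to0$. Passing to a subsequence, $x_\lambda\to x_0$ and $C_\lambda$ converges to a continuum $C$ on which $W_\sigma\ge c_0$. Then we take $\varepsilon=0$ and $c=c_0$.

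Otherwise $|x_\lambda|\to\infty$. Fix $\lambda\le\eta$ so small that $c_\lambda\ge c_0-\sigma b$ and $V_\sigma$ has the sign of $x_\lambda$ on $|x-x_\lambda|\le4\ell$. Take $x_0=x_\lambda$ and $\varepsilon=-\lambda\operatorname{sign}x_0$. By (\ref{shear}), $f=f_\lambda+\lambda\sigma|x_0|$ on this window. So (i) and (ii) hold with $C=C_\lambda$ and $c=c_\lambda+\lambda\sigma|x_0|$.
\end{proof}

\begin{pro}\label{key}
For every $h\in(0,b)$ there are $c_1>c^+$ and a component of $\{p>c_1\}$ in $S$ which meets $L_b$ and $\{y=h\}$, or meets $L_0$ and $\{y=b-h\}$.
\end{pro}

\begin{proof}
\emph{Choice of constants.} Put $\theta=k/2$ and choose $0<\sigma<\theta$ so that $\delta:=\sigma b\le\theta h/20$. Apply Lemma \ref{win} with $\eta=\delta/(M+4\theta\ell)$. On the window $|x-x_0|\le4\ell$ we then have
\begin{equation}\label{err}
|(P-aY)-(p-ay)|\le\delta\qquad\text{for }|a|\le\theta .
\end{equation}
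In particular, $p-2\delta\le f\le p+\delta$ there.

So $p\ge c-\delta$ on $C$. Every neighborhood of $C$ in $S$ contains a crossing, and hence $c-\delta\le c^+$. Altogether,
\[
c^+-2\delta\le c\le c^++\delta .
\]
We take $c_1=c^++4\delta$. On the window, $p>c_1$ implies $f>c$. By Lemma \ref{conf}, the components of $\{p>c_1\}$ have horizontal extent less than $\ell$.

\medskip
\emph{A component of $\{f>c\}$ that spans the strip.} Let $\Omega=\{|x-x_0|<4\ell,\ 0<y<b\}$. The function $f$ has no critical points. So each point of $\Omega\cap\{f\ge c\}$ has a neighborhood that meets only one component of $\Omega\cap\{f>c\}$, and in which $\{f\ge c\}$ lies in the closure of that component. Therefore every connected subset of $\Omega\cap\{f\ge c\}$ lies in the closure of a single component.

For each small $\alpha>0$, the continuum $C$ contains a subcontinuum in $\{\alpha\le y\le b-\alpha\}$ that meets both boundary lines of this smaller strip. All these subcontinua meet the compact set $C\cap\{y=b/2\}$, which meets the closures of only finitely many components. Letting $\alpha\to0$, we find one component $H$ such that $\overline H\cap C$ meets both $L_0$ and $L_b$.

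If $f>c$ at a point of $\overline H\cap L_0$ and also at a point of $\overline H\cap L_b$, these points could be joined through $H$, against (ii). So one of the following two cases occurs.

\medskip
\emph{Case 1: $f=c$ on $\overline H\cap L_0$.} Take $z\in\overline H\cap C\cap L_0$ and put
\[
g=P-\theta Y=f-(\theta-\sigma)Y .
\]
Choose an ascending $\theta$-wall on each side of $z$, both within horizontal distance $3M/\theta<\ell$ of $z$. Let $G$ be the part of the closed region between them where $y\le h$. Let $w$ be a maximum point of $g$ on the compact set $\overline H\cap G$.

By (\ref{err}), $g(w)\ge g(z)\ge p(z)-\delta\ge c^+-4\delta$. Using (\ref{err}) again, at any point of the window,
\begin{equation}\label{gain}
g\ge g(w)\ \text{ and }\ y\ge h\quad\Longrightarrow\quad p\ge c^+-5\delta+\theta h>c_1 .
\end{equation}

We claim that $w$ lies on one of the two walls or on $\{y=h\}$. If not, $g$ has a local maximum on $\overline H$ at $w$, and Lemma \ref{lag} gives $(1+\mu)\nabla f=(\theta-\sigma)\nabla Y$ with $\mu\ge0$. This says that $w$ is a critical point of $P-aY$, where
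\[
a=\sigma+\frac{\theta-\sigma}{1+\mu}\in(\sigma,\theta].
\]
That is impossible by (\ref{shear}), since $D\ge k^2>a^2$.

If $w$ lies on a wall, follow it from $w$ to $L_b$. The function $g$ increases along the way. By (\ref{gain}), the part of this path after its last point at height $h$ lies in $\{p>c_1\}$. The component that contains this part is the required one.

If $w$ lies on $\{y=h\}$, then $p(w)>c_1$ by (\ref{gain}). Let $Z$ be the component of $\{p>c_1\}$ that contains $w$. It lies in $|x-x_0|\le3\ell$, so $f>c$ on $Z$, and therefore $Z\subset\overline H$. Since $f=c$ on $\overline H\cap L_0$, the set $Z$ does not meet $L_0$. By Lemma \ref{conf}, it meets $L_b$.

\medskip
\emph{Case 2: $f=c$ on $\overline H\cap L_b$.} We repeat the argument with $z\in\overline H\cap C\cap L_b$, two descending $\theta$-walls, the part $G$ of the region between them where $y\ge b-h$, and
\[
g=P+\theta Y=f+(\theta+\sigma)Y .
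\]
Now $g(w)\ge c^+-4\delta+\theta b$, so (\ref{gain}) holds with $y\le b-h$ in place of $y\ge h$. A local maximum of $g$ on $\overline H$ at $w$ would be a critical point of $P-aY$ with
\[
a=\sigma-\frac{\theta+\sigma}{1+\mu}\in[-\theta,\sigma),
\]
which is again impossible. So $w$ lies on a wall or on $\{y=b-h\}$. As before, we obtain a component of $\{p>c_1\}$ that meets $L_0$ and $\{y=b-h\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Combining Proposition \ref{key} with Lemma \ref{depth} and letting $h\to0$, we get
\begin{equation}\label{up}
\Phi\big(\sup_Sp\big)\ge\Phi(c^+)+b .
\end{equation}
The same inequality for $-u$ and the function $\tau\mapsto F(-\tau)$ reads
\begin{equation}\label{down}
\Phi\big(\inf_Sp\big)\le\Phi(c^-)-b .
\end{equation}
It only remains to see that $c^-\le c^+$.

Let $c'>c>c^+$. By Lemma \ref{conf}, no path in $\{p>c\}$ joins the vertical sides of a sufficiently long rectangle $[-L,L]\times[0,b]$. We use the continuous form of the Hex theorem, see \cite{G}: if two relatively open sets cover a closed rectangle, then the first contains a path joining the vertical sides or the second contains a path joining the horizontal sides. For the sets $\{p>c\}$ and $\{p<c'\}$ it gives a crossing on which $p<c'$. Hence $c^-\le c'$ for every $c'>c^+$, and the theorem follows from (\ref{up}) and (\ref{down}).
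\end{proof}

\section{The width of the strip}

The gradient estimate allows us to drop the boundedness assumption in (\ref{hyp}).

\begin{teo}\label{main}
Let $F$ be admissible and let $u\in C^2(\R\times(0,b))$ satisfy
\begin{equation}\label{gen}
u_{xx}u_{yy}-u_{xy}^2\le-F(|\nabla u|)^2 .
\end{equation}
Then
\begin{equation}\label{int}
\int_{\inf u_x}^{\sup u_x}\frac{d\tau}{F(|\tau|)}\ge2b .
\end{equation}
In particular, $b\le B_F$.
\end{teo}

\begin{proof}
Let $0<\alpha<b/2$. By Theorem \ref{grad}, $\nabla u$ is bounded on $\R\times[\alpha,b-\alpha]$. Since $F$ is nondecreasing, $D\ge F(|p|)^2$. So Theorem \ref{osc} applies on this strip, with the function $\tau\mapsto F(|\tau|)$, and gives (\ref{int}) with $b-2\alpha$ in place of $b$. Now let $\alpha\to0$. The integral in (\ref{int}) is at most $2B_F$.
\end{proof}

Taking $F(\tau)=1+\tau^2$, we obtain the geometric statement.

\begin{cor}\label{pi}
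If the graph of $u\in C^2(\R\times(0,b))$ has Gauss curvature $K\le-1$, then
\[
b\le\frac\pi2\qquad\text{and}\qquad \sup\,\arctan u_x-\inf\,\arctan u_x\ge2b .
\]
\end{cor}

Theorem \ref{osc} with $F\equiv1$ also gives information on the Hessian inequality with constant right hand side, for which the width is not bounded.

\begin{cor}\label{one}
If $u\in C^2(\R\times(0,b))$ has bounded gradient and $u_{xx}u_{yy}-u_{xy}^2\le-1$, then $\sup u_x-\inf u_x\ge2b$.
\end{cor}

\section{Extremal examples}

The graphs that approach our bounds are finely pleated across the strip. Each face is close to a ruled surface, and the folds between the faces have very negative curvature.

For $0<\rho<1$ consider the periodic function $\varphi(x)=\arcsin(\rho\sin x)$. It satisfies $|\varphi|<\pi/2$ and
\begin{equation}\label{phi}
\varphi'^2=1-\omega,\qquad\varphi''=-\omega\tan\varphi,\qquad\text{where }\ \omega=\frac{1-\rho^2}{\cos^2\varphi}.
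\end{equation}

\begin{lem}\label{pleat}
Let $F:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Let $a$ be a smooth function on $[0,b]$ with $a>0$, $a''>0$ and $a'>F(a)$. Then
\begin{equation}\label{u}
u(x,y)=\varepsilon\,a(y)\arcsin\Big(\rho\sin\frac x\varepsilon\Big)
\end{equation}
satisfies (\ref{gen}) on $\R\times[0,b]$, if $\rho$ is close enough to $1$ and $\varepsilon>0$ is small enough.
\end{lem}

\begin{proof}
Evaluating $\varphi$ and $\omega$ at $x/\varepsilon$ and using (\ref{phi}), we find
\[
D=a'^2\varphi'^2-aa''\varphi\varphi''=a'^2-\omega\,\big(a'^2-aa''\varphi\tan\varphi\big).
\]
Choose $\varphi_0\in(0,\pi/2)$ with $aa''\varphi_0\tan\varphi_0\ge a'^2$ on $[0,b]$. Where $|\varphi|\ge\varphi_0$ we have $D\ge a'^2$. Elsewhere, $\omega\le(1-\rho^2)/\cos^2\varphi_0$. So at every point
\[
D\ge a'^2\Big(1-\frac{1-\rho^2}{\cos^2\varphi_0}\Big).
\]
For $\rho$ close to $1$, this gives $D\ge(F(a)+\alpha)^2$ with a constant $\alpha>0$ that does not depend on $\varepsilon$.

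On the other hand, $|\nabla u|\le a+\varepsilon\pi a'/2$. Hence $F(|\nabla u|)\le F(a)+\alpha$ when $\varepsilon$ is small.
\end{proof}

\begin{eje}\label{tan}
Given $b<\pi/2$, take $\kappa>1$ and $\alpha>0$ with $\kappa b+\alpha<\pi/2$, and put $a(y)=\tan(\kappa y+\alpha)$. Then $a'=\kappa(1+a^2)$ and $a''>0$. So, for suitable $\rho$ and $\varepsilon$,
\[
u(x,y)=\varepsilon\,\tan(\kappa y+\alpha)\,\arcsin\Big(\rho\sin\frac x\varepsilon\Big)
\]
is a real analytic graph with $K\le-1$ over $\R\times[0,b]$. The oscillation of $\arctan u_x$ is at most $2(\kappa b+\alpha)$, which can be taken as close to $2b$ as we wish.

In the same way, $a(y)=\alpha+(1+\alpha)y+\alpha y^2$, with $\alpha\to0$, shows that Corollary \ref{one} is sharp.
\end{eje}

We can now answer the question of the Introduction.

\begin{teo}\label{final}
For every admissible $F$, the supremum of the widths of the infinite strips that carry a $C^2$ solution of (\ref{gen}) is $B_F$. In particular, for graphs with $K\le-1$ this supremum is $\pi/2$.
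\end{teo}

\begin{proof}
Theorem \ref{main} gives the upper bound. Conversely, let $b<B_F$ and choose $A$ with $\int_0^Ad\tau/F>b$. By mollifying $F$ and adding a small positive increasing affine function, we find a smooth $\widetilde F$ on $[0,A]$ with
\[
\widetilde F>F,\qquad\widetilde F'>0,\qquad\int_0^A\frac{d\tau}{\widetilde F}>b .
\]
If $a(0)>0$ is small, the solution of $a'=\widetilde F(a)$ stays in $(0,A)$ on $[0,b]$. It satisfies $a'>F(a)$ and $a''=\widetilde F'(a)\,a'>0$, so Lemma \ref{pleat} applies.
\end{proof}

\begin{remark}
Example \ref{tan} also gives graphs with $K\le-1$ over every disc of radius less than $\pi/4$ and every square of side less than $\pi/2$. For comparison, the paraboloids $u=cxy$ reach only the radius $1/2$. We do not claim that these values are optimal. The proof of Lemma \ref{win} uses both ends of the strip, so our upper bound is not proved for finite rectangles. We also leave open whether the width $\pi/2$ itself is attained.
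\end{remark}

\end{document}
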